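# Short proofs of Gubarev's theorems on Rota–Baxter operators on unital algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the three main theorems of Gubarev's paper *Rota–Baxter operators on unital algebras*, and of its formula $\operatorname{rb}(M_n(F))=2n-1$. One difference equation determines the minimal polynomial of $R(1)$ in every weight. The nilpotency results follow by raising the Rota–Baxter identity to a power. The same method proves Gubarev's conjecture on the Rota–Baxter index of a semisimple algebra.

## 1. Introduction

Throughout, $F$ is a field of characteristic zero. An algebra is an $F$-vector space with a bilinear product, not necessarily associative, and in a unital algebra $1\neq0$. A linear map $R\colon A\to A$ is a *Rota–Baxter operator* (RB-operator) of weight $\lambda\in F$ if

$$R(x)R(y)=R\bigl(R(x)y+xR(y)+\lambda xy\bigr)\qquad(x,y\in A).\tag{1}$$

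In that case $\phi(R)=-R-\lambda\,\mathrm{id}$ also satisfies (1). The operator $R$ is *splitting* if $A$ is the vector-space direct sum of two subalgebras on which $R$ acts as $0$ and as $-\lambda$. The *RB-index* $\operatorname{rb}(A)$ is the least $r$ such that $R^r=0$ for every RB-operator of weight zero on $A$.

For $a$ in a unital algebra, put $a^0=1$ and $a^{i+1}=a\cdot a^i$. This defines $f(a)$ for $f\in F[t]$, and the polynomials with $f(a)=0$ form an ideal. If this ideal is nonzero, $a$ is *algebraic*, and the monic generator is its *minimal polynomial*. An algebra is algebraic if all its elements are. For power-associative algebras these are the usual notions.

### The theorems

Gubarev [G1] names Theorems A, B and C as his main results. Theorem D is the sharp form of Theorem C for matrices. We prove all four.

**Theorem A.** *Let $A=F1\oplus N$ be a unital power-associative algebra, where $N$ is a nil-algebra. Every RB-operator $R$ of nonzero weight on $A$ is splitting, and $R(1)=0$ up to $\phi$.*

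**Theorem B.** *Let $R$ be an RB-operator of weight $\lambda\ne0$ on $M_n(F)$. There is an automorphism $\psi$ such that $\psi^{-1}R\psi(1)$ is diagonal. Up to $\phi$, its set of diagonal entries is $\{-p\lambda,\dots,-\lambda,0,\lambda,\dots,q\lambda\}$ for some integers $p,q\ge0$.*

**Theorem C.** *Let $A$ be a unital algebraic algebra, for instance an associative, alternative or Jordan one. Every RB-operator $R$ of weight zero on $A$ is nilpotent. More precisely, $R^{2d}=0$, where $d$ is the degree of the minimal polynomial of $R(1)$. So if $A$ is algebraic of bounded degree, one exponent works for all $R$.*

**Theorem D.** $\operatorname{rb}(M_n(F))=2n-1$.

The arXiv text of [G1] asserts a common exponent in Theorem C without assuming bounded degree. That assertion is false, as we show at the end of §4. The quantifiers above are those of Gubarev's own restatement in [G2, Introduction].

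### Previous proofs

The original proof of Theorem B takes several pages. It uses Jordan forms, confluent Vandermonde determinants, Stirling and Bernoulli numbers, and three cases.

The simplest proofs of Theorems A–C that I know are in Gubarev's later paper [G2]. That paper also removes the restrictions on the variety of $A$ and the assumption, made in [G1] for Theorem B, that $F$ is algebraically closed.

For Theorems A and B, the argument of [G2] has three stages:

1. It uses a product formula for the elements $R^i(1)$ and a Stirling-number change of basis.
2. It solves a recursion on coefficients, in two cases (Lemma 7).
3. It converts the answer back to a polynomial in $R(1)$ by three inductions (Lemmas 10 and 11).

For Theorem C, it combines a separate weight-zero argument from [G1] with an inductive lemma on $\ker R^k$ (Lemma 8).

For Theorem D, the proof I know is the original one [G1, Theorem 5.22 and Lemma 5.23]. It extends the field, puts $R(1)$ in Jordan form, and runs an induction over the diagonals of a matrix with entrywise computations. Its key lemma is still quoted in [G3].

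### What is new

- Theorems A and B, and the nilpotency of $R(1)$ in weight zero, follow from one argument (§2). It consists of a one-line induction and a comparison of leading coefficients.
- The rest of Theorem C is a single substitution into a binomial formula (§3).
- The upper bound in Theorem D is reduced, without coordinates or field extension, to the equation $\gamma^2b=2\gamma^2b$ (§4).
- The method also gives the following result (§5).

**Theorem E.** *Let $A=\prod_{i=1}^{\ell}M_{n_i}(D_i)$, where the $D_i$ are finite-dimensional associative division algebras over $F$. Then $\operatorname{rb}(A)=2\max_i n_i-1$.*

Thus the RB-index of a finite-dimensional semisimple associative algebra is the largest RB-index of its simple factors. This was conjectured in [G1, §5.4]. Even the case $D_i=F$ is listed as a conjecture in [G2], and I know of no earlier proof. Theorem E also gives $\operatorname{rb}(M_n(\mathbb H))=2n-1$, where [G1] left the two possibilities $2n-1$ and $2n$.

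The proofs use only (1) and elementary linear algebra. Citations below give credit for ideas and are not used as proof steps.

## 2. The minimal polynomial of $R(1)$

**Proposition 1.** *Let $R$ be an RB-operator of any weight $\lambda$ on a unital algebra. Suppose that $a=R(1)$ is algebraic, with minimal polynomial $m$ of degree $d$. Then for some $k\in\{0,\dots,d\}$,*

$$m(t)=\prod_{j=1}^{d}\bigl(t-(k-j)\lambda\bigr).$$

*Proof.* For $f\in F[t]$, put $\Delta f=(f(t+\lambda)-f(t))/\lambda$, read as $f'$ when $\lambda=0$. Then $\Delta(tf)=f+(t+\lambda)\Delta f$, and $\Delta t^i$ has leading term $it^{i-1}$ for $i\ge1$. We claim that

$$R\bigl((\Delta f)(a)\bigr)=f(a)\qquad\text{whenever } f(0)=0.\tag{2}$$

This holds for $f=t$. If it holds for $f$, then (1) with $x=1$ and $y=(\Delta f)(a)$ gives

$$af(a)=R\bigl(ay+f(a)+\lambda y\bigr)=R\bigl((\Delta(tf))(a)\bigr).$$

So it holds for $tf$, and (2) follows by linearity.

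Since the characteristic is zero, there is a monic polynomial $M$ of degree $d+1$ with $M(0)=0$ and $\Delta M=(d+1)m$. By (2), $M(a)=0$. Hence $M=(t-\beta)m$ for some $\beta\in F$, and therefore

$$(t-\beta)\,\Delta M=(d+1)M.\tag{3}$$

Comparing leading coefficients shows that every nonzero polynomial solution of the linear equation (3) has degree $d+1$. So the difference of two monic solutions is zero. The polynomial $G=\prod_{j=0}^{d}(t-\beta+j\lambda)$ is a monic solution, because

$$\Delta G=(d+1)\prod_{j=1}^{d}(t-\beta+j\lambda).$$

Thus $M=G$. Now $M(0)=0$ gives $\beta=k\lambda$ for some $k\in\{0,\dots,d\}$, and $m=G/(t-\beta)$ has the stated form. ∎

**Proof of Theorem B.** By Proposition 1, the minimal polynomial of $a=R(1)$ splits over $F$, with the distinct roots $(k-d)\lambda,\dots,(k-1)\lambda$. Hence $g^{-1}ag$ is diagonal for some invertible $g$, and we take $\psi(x)=gxg^{-1}$.

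If $k\ge1$, the roots have the required form, with $p=d-k$ and $q=k-1$. If $k=0$, then $\phi(R)(1)=-a-\lambda1$ has the eigenvalues $0,\lambda,\dots,(d-1)\lambda$. ∎

**Proof of Theorem A.** Put $a=R(1)$. For some $\alpha\in F$ the element $a-\alpha1$ is nilpotent, so $m$ is a power of $t-\alpha$. By Proposition 1 its roots are distinct. Hence $d=1$, and $a$ is $0$ or $-\lambda1$. That is, $R(1)=0$ or $\phi(R)(1)=0$.

Since $a$ is a scalar, (1) with $x=1$ reduces to $R^2+\lambda R=0$. Thus $A=\ker R\oplus\operatorname{Im}R$, and $R$ acts on $\operatorname{Im}R$ as $-\lambda$. Both summands are subalgebras by (1), since $\lambda\neq0$. ∎

*Credit.* Formula (2) is a form of Miller's summation formula [M]. The operator $\Delta$ is the standard derivation of weight $\lambda$ (see [GK]). Applying $R$ to a minimal relation for $R(1)$ is also Gubarev's starting point [G1, G2]. The simplification is to write the outcome as (3), which is solved by inspection.

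## 3. Powers of the Rota–Baxter identity

From now on $\lambda=0$. On the space of bilinear maps $B\colon A\times A\to A$, define three commuting linear operators:

$$(XB)(x,y)=B(Rx,y),\quad (YB)(x,y)=B(x,Ry),\quad (ZB)(x,y)=R\bigl(B(x,y)\bigr).$$

Let $\mu$ be the product of $A$. Identity (1) can be written in either of the forms

$$ZY\mu=X(Y-Z)\mu,\qquad XY\mu=Z(X+Y)\mu.$$

If commuting operators $P,Q$ satisfy $P\mu=Q\mu$, then $P^k\mu=Q^k\mu$. So the binomial theorem gives, for all $k\ge0$,

$$R^k\bigl(x\,R^k(y)\bigr)=\sum_{i=0}^k(-1)^i\binom ki R^i\bigl(R^k(x)\,R^{k-i}(y)\bigr),\tag{4}$$

$$R^k(x)\,R^k(y)=R^k\Bigl(\sum_{i=0}^k\binom ki R^i(x)\,R^{k-i}(y)\Bigr).\tag{5}$$

**Proof of Theorem C.** Put $a=R(1)$. Proposition 1 gives $a^d=0$. By (2), $R(a^{i-1})=a^i/i$, so

$$R^i(1)=a^i/i!\qquad(i\ge0).\tag{6}$$

Thus $R^d(1)=0$, and (4) with $k=d$ and $x=1$ reads $R^{2d}(y)=0$. ∎

*Credit.* Formula (4) is a closed form of the fact that $\ker R^k$ is an $\operatorname{Im}R^k$-module [G2, Lemma 8(a)], which Gubarev applies to $1$ in the same way. Formula (5) expresses the known hierarchy of double products (see [EGK]).

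## 4. Matrix algebras

To lower the exponent by one, we describe the last power of $R$ that could be nonzero.

**Lemma 2.** *Let $R$ be an RB-operator of weight zero on a unital associative algebra, and suppose $R^n(1)=0$. Put $b=R^{n-1}(1)$ and $T=R^{2n-1}$. Then for all $y$,*

$$T(y)=b\,R^n(y)=R^n(y)\,b=(-1)^{n-1}R^n(by)=(-1)^{n-1}R^n(yb).\tag{7}$$

*Moreover, if $c=R^n(x)$, then*

$$bc^2=T(cx)+T(xc).\tag{8}$$

*Proof.* Formula (4) with $k=n-1$ and $x=1$ reads

$$R^{2n-2}(y)=\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}R^i\bigl(b\,R^{n-1-i}(y)\bigr).$$

Since $R(b)=0$, identity (1) gives $R(bR(z))=0$ for all $z$. So if we replace $y$ by $R(y)$, only the term $i=0$ survives, and $T(y)=bR^n(y)$. If instead we apply $R$, only the term $i=n-1$ survives, and $T(y)=(-1)^{n-1}R^n(by)$. Passing to the opposite algebra gives the rest of (7).

By (5), $c^2=R^n(cx+xc+w)$, where $w$ is the sum of the terms with $0<i<n$. These terms lie in $\operatorname{Im}R$, which is a subalgebra. Also $R^{2n}=0$ by (4), so $T(w)=0$. Multiplying by $b$ and using (7) gives (8). ∎

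**Proof of Theorem D.**

*Upper bound.* Let $R$ be an RB-operator of weight zero on $M_n(F)$. By Proposition 1, $a=R(1)$ is nilpotent, so the ranks of its powers decrease strictly until they reach zero. By (6), $R^n(1)=0$ and $b=R^{n-1}(1)$ has rank at most one.

Fix $x$ and put $c=R^n(x)$. By (7), $c$ commutes with $b$. It therefore preserves the image of $b$ and acts there as a scalar $\gamma$. Thus

$$T(x)=bc=cb=\gamma b.$$

The last two expressions in (7) now give $T(cx)=T(xc)=\gamma T(x)=\gamma^2b$. So (8) reads

$$\gamma^2b=2\gamma^2b.$$

Hence $T(x)=\gamma b=0$. This proves $R^{2n-1}=0$.

*Lower bound.* Let $S$ be the subalgebra of matrices with zero last row. Let $K$ be the space of matrices whose first $n-1$ columns vanish. Then $SK\subseteq K$ and $KS=0$. Put $J=\sum_{i<n}e_{i+1,i}$ and $\delta(s)=sJ-Js$.

Suppose $s\in S$ and $\delta(s)\in K$. The columns of $s$ then satisfy $s_{j+1}=Js_j$, so the last row of $s$ lists the entries of $s_1$ in reverse order. Hence $s_1=0$ and $s=0$. By counting dimensions, every matrix is uniquely of the form $\delta(s)+u$ with $s\in S$ and $u\in K$. Define

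$$R\bigl(\delta(s)+u\bigr)=s.$$

For $x=\delta(s)+u$ and $y=\delta(s')+u'$ we have $R(x)y+xR(y)=\delta(ss')+su'$. Applying $R$ gives $ss'$, so (1) holds.

For $i<n$ we have $\delta(e_{i1})=-e_{i+1,1}$, and hence $R^{n-1}(e_{n1})=\pm e_{11}$. The first row of the equation $x=\delta(s)+u$ gives $R(x)_{1,j+1}=x_{1j}$ for $j<n$. So the $(1,n)$ entry of $R^{2n-2}(e_{n1})$ is $\pm1$, and $R^{2n-2}\ne0$. ∎

*Credit.* The last step of the upper bound extends the familiar proof that $1\notin\operatorname{Im}R$ (see [BGP]). The operator in the lower bound is the one used in [G1]. Its description through $\delta$, and its earlier history, can be found in [G3].

**Why a common exponent needs an extra hypothesis.** Let $A$ be the associative algebra of sequences $(x_n)_{n\ge1}$, with $x_n\in M_n(F)$, that are eventually equal to a fixed scalar. It is unital and locally finite-dimensional, hence algebraic. Each $M_n(F)$ is a direct factor of $A$, and an RB-operator on a direct factor extends by zero to $A$. By Theorem D, no single exponent works for all RB-operators of weight zero on $A$.

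## 5. Semisimple algebras

This section is not needed for Theorems A–D.

**Proof of Theorem E.** Put $n=\max_i n_i$. For the lower bound, choose $i$ with $n_i=n$. Tensor the operator constructed in §4 with the identity map of $D_i$, and extend it by zero to the other factors.

For the upper bound, let $R$ be any RB-operator of weight zero on $A$. The algebra $A$ acts faithfully on $\bigoplus_i V_i$, where $V_i=D_i^{n_i}$ is a right vector space over $D_i$. By Proposition 1, $a=R(1)$ is nilpotent. As before, $a^n=0$, so Lemma 2 applies, and each space $W_i=bV_i$ has dimension at most one over $D_i$.

*Step 1: if $\varepsilon$ is a central idempotent and $T(x)=\varepsilon b$, then $\varepsilon b=0$.*

Put $c=R^n(x)$. By (7), $bc=cb=\varepsilon b$, and consequently $T(cx)=T(xc)=T(\varepsilon x)$. So (8) gives $\varepsilon b=T(2\varepsilon x)$. The same reasoning therefore applies to $2\varepsilon x$ in place of $x$. It gives $\varepsilon b=T(4\varepsilon x)=2\varepsilon b$, as required. (This adapts the argument for idempotents of commutative algebras in [G1, §5.2].)

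*Step 2: $T=0$.*

Suppose $T(y)\ne0$ and put $c=R^n(y)$. By (7), $bc=cb\ne0$. So $c$ preserves each $W_i$ and acts on it either as zero or bijectively. Let $I$ be the set of indices with $cW_i\neq0$. It is nonempty because $cb\ne0$.

Let $f\in F[t]$ be the minimal polynomial of $c$ on $\bigoplus_{i\in I}W_i$. Then $f(0)\neq0$, and we put

$$e=1-f(c)/f(0).$$

This is a polynomial in $c$ without constant term. It acts as the identity on $W_i$ for $i\in I$, and as zero on the other $W_i$. Hence $eb=\varepsilon b\neq0$, where $\varepsilon$ is the sum of the identity elements of the factors indexed by $I$.

By (5), $\operatorname{Im}R^n$ is a subalgebra, so $e=R^n(x)$ for some $x$. Then (7) gives $T(x)=eb=\varepsilon b\ne0$, contradicting Step 1. Thus $R^{2n-1}=0$. ∎
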